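# Optimal Correspondences between Compact Networks: A Short Proof of the Weak Isomorphism Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Chowdhury and Mémoli showed that two compact networks are at network distance zero exactly when they are joined by a weight preserving tripod. We give a one-paragraph proof. A correspondence can be replaced by a pair of maps, the space of all such pairs is compact, and distortion is lower semicontinuous on this space. The argument needs no finite approximation and no countability assumption. It also shows that any two compact networks admit an optimal correspondence. As applications, we obtain explicit geodesics, and we prove the characterization of weak isomorphism by motif sets and skeletons without its separability and coherence hypotheses.

## 1 Introduction

### 1.1 Background

A network is a topological space $X$ with a continuous weight function $\omega_X:X\times X\to\mathbb R$. No metric axiom is imposed on the weights. The description of the Gromov–Hausdorff distance by correspondences still makes sense at this level of generality, and it defines the network distance $d_{\mathcal N}$.

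Networks at distance zero can have different cardinalities, so one has to ask what they share. Chowdhury and Mémoli answer this for compact networks in [CM17, Theorem 3.2.1]: $d_{\mathcal N}(X,Y)=0$ if and only if some set surjects onto both $X$ and $Y$ in such a way that the two pulled back weight functions are equal. In their terminology, weak isomorphisms of Types I and II coincide.

Their proof first establishes a sampling theorem and uses it to approximate $X$ and $Y$ by finite networks. It then composes correspondences, forms a set $Z\subseteq X\times Y$ of subsequential limits, and shows that $Z$ is closed. Finally it builds weight preserving retractions of $X$ and $Y$ onto the projections of $Z$, and chains three weak isomorphisms together. The proof below uses none of these steps.

### 1.2 Main contributions and results

**I.** We prove that the infimum defining $d_{\mathcal N}$ is attained for compact networks. The theorem of Chowdhury and Mémoli is the case where this infimum is zero (Theorem 3.1.1). The only external input is Tychonoff's theorem, and the first countability assumed in [CM17] is not needed.

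**II.** We deduce that weak isomorphism, equality of motif sets, and strong isomorphism of skeletons are equivalent for all compact networks (Theorem 3.2.1). This is [CM17, Theorem 3.2.2] with separability and weak coherence removed.

**III.** We deduce that any two compact networks are joined by a straight-line geodesic (Corollary 3.3.1). In [CM17, Theorem 3.5.4], geodesics are obtained indirectly from completeness and precompactness. The remark following that theorem identifies the obstacle to a direct construction, namely showing that a limit of correspondences is a correspondence.

### 1.3 Related literature

The ingredients of our proof are known. The reduction from correspondences to pairs of maps goes back to Kalton and Ostrovskii [KO99]. It appears for networks in [CM18b, Proposition 9] and for hypernetworks in [NS24]. Passing from finite conditions to a global map by Tychonoff's theorem is a classical device, as in Gottschalk's proof of Rado's selection principle [Got51]. Our contribution is to combine the two. To our knowledge, the argument described in Section 1.1 is the only earlier proof for general compact networks.

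For compact metric spaces, optimal correspondences were obtained by Ivanov, Iliadis and Tuzhilin [IIT16] and by Chowdhury and Mémoli [CM18a], using compactness of the space of closed subsets of $X\times Y$ in the Hausdorff metric. Both papers derive straight-line geodesics, and Corollary 3.3.1 repeats their construction. The textbook proof that Gromov–Hausdorff distance zero implies isometry takes pointwise limits on a countable dense set, extends the limit map, and then proves surjectivity [BBI01, Section 7.3]. Noldus [Nol04] uses a diagonal argument of this kind for Lorentzian distances. Ultralimits are another standard tool for attainment problems in metric geometry; see [Mik26] for a recent instance.

Reconstruction from motif sets originates with Gromov [Gro99, 3.27½]. Our proof of it keeps the outline of [CM17], which constructs weight preserving maps in both directions and studies their composite. For the composite we use the recurrence argument for non-contracting maps due to Freudenthal and Hurewicz [FH36]. Minguzzi and Suhr [MS22] use a similar iteration for Lorentzian metric spaces.

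### 1.4 Organization

Section 2 fixes definitions. Section 3.1 contains the main theorem with its complete proof. Sections 3.2 and 3.3 give the applications, with the one longer proof deferred to Section 3.4. No result of [CM17] is used in any proof.

## 2 Networks, distances, and tripods

The notions in this section are those of [CM17], except that we do not require first countability.

### 2.1 Definitions

**Definition 2.1.1 (Networks).** A *network* is a nonempty topological space $X$ together with a function $\omega_X:X\times X\to\mathbb R$ that is continuous for the product topology. It is *compact* if $X$ is compact. No separation axiom is assumed. The class of compact, first countable networks is denoted $\mathcal{CN}$.

**Definition 2.1.2 (Strong isomorphism).** A map $f:X\to Y$ is *weight preserving* if $\omega_Y(f(x),f(x'))=\omega_X(x,x')$ for all $x,x'\in X$. We write $X\cong^sY$ if there is a weight preserving bijection $X\to Y$.

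We use three facts from general topology [Mun00, §26 and §37].

- *Tychonoff's theorem.* Any product of compact spaces is compact.
- In a compact space, a family of closed sets has a common point if each finite subfamily does.
- *The tube lemma.* If $Y$ is compact, an open subset of $X\times Y$ containing $\{x\}\times Y$ contains $U\times Y$ for some open $U\ni x$. This is needed only in Section 3.4.

### 2.2 The network distance

**Definition 2.2.1.** A *correspondence* between $X$ and $Y$ is a set $R\subseteq X\times Y$ that projects onto both factors. Its *distortion*, and the *network distance*, are

$$
\operatorname{dis}(R):=\sup_{(x,y),(x',y')\in R}|\omega_X(x,x')-\omega_Y(y,y')|,
\qquad
d_{\mathcal N}(X,Y):=\tfrac12\inf_R\operatorname{dis}(R).
$$

A correspondence is *optimal* if it attains the infimum.

Compact networks have bounded weights, so the distance between them is finite. The distortion of a composite of two correspondences is at most the sum of their distortions, so $d_{\mathcal N}$ satisfies the triangle inequality.

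### 2.3 Weak isomorphism

**Definition 2.3.1.** A *tripod* between $X$ and $Y$ is a set $V$ with surjections $\varphi_X:V\to X$ and $\varphi_Y:V\to Y$. Its *error* is

$$
\sup_{v,v'\in V}\big|\omega_X(\varphi_X(v),\varphi_X(v'))-\omega_Y(\varphi_Y(v),\varphi_Y(v'))\big|.
$$

The networks are *Type I weakly isomorphic* if some tripod has error zero. They are *Type II weakly isomorphic* if there are tripods of arbitrarily small error.

**Remark 2.3.2.** The image of a tripod under $(\varphi_X,\varphi_Y)$ is a correspondence whose distortion equals the error. Conversely, a correspondence with its two projections is a tripod whose error equals the distortion. Thus Type II says that $d_{\mathcal N}(X,Y)=0$, and Type I says that some correspondence has distortion zero.

## 3 Metric structure of compact networks

### 3.1 Optimal correspondences and weak isomorphism

**Theorem 3.1.1 (Weak isomorphism in compact networks).** *Any two compact networks $X$ and $Y$ admit an optimal correspondence. In particular, they are Type II weakly isomorphic if and only if they are Type I weakly isomorphic.*

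*Proof.* Let $K:=Y^X\times X^Y$ be the space of all pairs of maps $f:X\to Y$ and $g:Y\to X$, continuous or not, with the product topology. It is compact by Tychonoff's theorem. Each $(f,g)\in K$ defines a correspondence

$$
R(f,g):=\{(x,f(x)):x\in X\}\cup\{(g(y),y):y\in Y\},
$$

and every correspondence contains one of this form, obtained by choosing a partner for each node. Hence, for each $r>2d_{\mathcal N}(X,Y)$, the set

$$
K_r:=\{(f,g)\in K:\operatorname{dis}(R(f,g))\le r\}
$$

is nonempty. It is defined by the inequalities

$$
\begin{aligned}
|\omega_X(x,x')-\omega_Y(f(x),f(x'))|&\le r, &\quad |\omega_X(x,g(y))-\omega_Y(f(x),y)|&\le r,\\
|\omega_X(g(y),g(y'))-\omega_Y(y,y')|&\le r, &\quad |\omega_X(g(y),x)-\omega_Y(y,f(x))|&\le r,
\end{aligned}
\tag{1}
$$

for all $x,x'\in X$ and $y,y'\in Y$. For fixed nodes, each left-hand side is a continuous function of at most two coordinates of $(f,g)$, so $K_r$ is closed. The sets $K_r$ are nested, so by compactness they have a common point $(f,g)$. Then $R(f,g)$ is optimal. The second assertion follows from Remark 2.3.2. ∎

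**Remark 3.1.2 (Why pairs of maps).** Taking subsequential limits one node at a time requires coordinating the subsequences. Suppose a sequence of correspondences on the metric space $[0,1]$ alternates between the identity and the reflection. Then $(0,0)$ and $(0,1)$ are both subsequential limits, but no correspondence of distortion zero contains both. A single point of $K$ makes all the choices at once. Moreover, $R(f,g)$ is a correspondence for every point of $K$, so surjectivity never has to be recovered.

**Remark 3.1.3 (The compactness step written out).** One can replace Tychonoff's theorem by a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Every sequence in a compact space has a $\mathcal U$-limit. Otherwise each point would have an open neighborhood visited at a set of times outside $\mathcal U$, and a finite subcover would write $\mathbb N$ as a finite union of such sets. Now choose $(f_n,g_n)$ with $\operatorname{dis}(R(f_n,g_n))\to2d_{\mathcal N}(X,Y)$. Let $f(x)$ and $g(y)$ be $\mathcal U$-limits of $f_n(x)$ and $g_n(y)$. By continuity of the weights, (1) holds with $r=2d_{\mathcal N}(X,Y)$.

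The proof uses joint continuity of the weights, and separate continuity would not suffice.

**Example 3.1.4.** Let $X=\{0\}\cup\{1/n:n\ge1\}\subseteq\mathbb R$, and let $Y$ be $X$ with an extra isolated point $*$. In both spaces give the pair $(1/n,1/n)$ weight $1-1/n$. Give $(*,*)$ weight $1$, and all other pairs weight $0$. Both spaces are compact, and both weight functions are separately continuous.

For $N\ge1$, consider the bijection $X\to Y$ that sends $1/N$ to $*$, sends $1/n$ to $1/(n-1)$ for $n>N$, and fixes the other points. Its graph has distortion $1/N$. However, no correspondence has distortion zero, because the weight $1$ does not occur in $X$.

### 3.2 Characterization via motifs and skeletons

By Theorem 3.1.1, we may speak of *weakly isomorphic* compact networks without specifying a type.

The *$n$-motif set* $\mathrm M_n(X)$ consists of the matrices $(\omega_X(x_i,x_j))_{i,j=1}^n$ with $(x_1,\dots,x_n)\in X^n$. Write $x\sim x'$ if $\omega_X(x,\cdot)=\omega_X(x',\cdot)$ and $\omega_X(\cdot,x)=\omega_X(\cdot,x')$. The weights descend to the quotient $\operatorname{sk}(X):=X/{\sim}$, called the *skeleton*. Neither this construction nor the relation $\cong^s$ involves a topology, so both make sense for any set with a weight function.

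**Theorem 3.2.1.** *For compact networks $X$ and $Y$, the following are equivalent:*

1. *$X$ and $Y$ are weakly isomorphic.*
2. *$\mathrm M_n(X)=\mathrm M_n(Y)$ for every $n\ge1$.*
3. *$\operatorname{sk}(X)\cong^s\operatorname{sk}(Y)$.*

The proof is in Section 3.4.

### 3.3 Geodesics

**Corollary 3.3.1 (Straight-line geodesics).** *Let $X,Y\in\mathcal{CN}$. There is a closed optimal correspondence $R\subseteq X\times Y$. For $t\in[0,1]$, let $\gamma(t)$ be the space $R$ with weights*

$$
\omega_t((x,y),(x',y')):=(1-t)\,\omega_X(x,x')+t\,\omega_Y(y,y').
$$

*Then $\gamma(t)\in\mathcal{CN}$, the networks $\gamma(0)$ and $\gamma(1)$ are weakly isomorphic to $X$ and $Y$ respectively, and*

$$
d_{\mathcal N}(\gamma(s),\gamma(t))=|s-t|\,d_{\mathcal N}(X,Y)\qquad\text{for all }s,t\in[0,1].
$$

*Proof.* By continuity of the weights, taking the closure of a correspondence does not change its distortion. So Theorem 3.1.1 provides $R$. As a closed subspace of $X\times Y$, it is compact and first countable, and $\omega_t$ is continuous.

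The projections $\gamma(0)\to X$ and $\gamma(1)\to Y$ are weight preserving surjections, which gives the two weak isomorphisms. The identity correspondence on $R$ gives

$$
d_{\mathcal N}(\gamma(s),\gamma(t))\le\tfrac12|s-t|\operatorname{dis}(R)=|s-t|\,d_{\mathcal N}(X,Y).
$$

If this were strict for some $s<t$, the triangle inequality along $\gamma(0),\gamma(s),\gamma(t),\gamma(1)$ would give $d_{\mathcal N}(X,Y)<d_{\mathcal N}(X,Y)$. ∎

### 3.4 Proofs from Section 3

We use the canonical pseudometric of [CM17], defined on a compact network $Y$ by

$$
\delta(y,y'):=\sup_{z\in Y}\max\big\{|\omega_Y(y,z)-\omega_Y(y',z)|,\ |\omega_Y(z,y)-\omega_Y(z,y')|\big\}.
$$

Changing one argument of $\omega_Y$ at a time shows that

$$
|\omega_Y(a,a')-\omega_Y(y,y')|\le\delta(a,y)+\delta(a',y').
\tag{2}
$$

**Lemma 3.4.1 (Recurrence).** *Let $Y$ be a compact network and let $h:Y\to Y$ be weight preserving. For every $y\in Y$ and $\varepsilon>0$, there is $k\ge1$ with $\delta(y,h^k(y))\le\varepsilon$.*

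*Proof.* Fix $a\in Y$. The pairs $(b,z)$ satisfying

$$
|\omega_Y(b,z)-\omega_Y(a,z)|<\varepsilon/2
\quad\text{and}\quad
|\omega_Y(z,b)-\omega_Y(z,a)|<\varepsilon/2
$$

form an open set containing $\{a\}\times Y$. By the tube lemma, $a$ has an open neighborhood on which $\delta(\cdot,a)\le\varepsilon/2$. Finitely many such neighborhoods cover $Y$, so one of them contains two iterates $h^m(y)$ and $h^{m+k}(y)$ with $k\ge1$.

Since $h^m$ preserves weights, restricting the supremum that defines $\delta(h^m(y),h^{m+k}(y))$ to $z\in h^m(Y)$ gives exactly $\delta(y,h^k(y))$. Therefore

$$
\delta(y,h^k(y))\le\delta(h^m(y),h^{m+k}(y))\le\varepsilon.\qquad∎
$$

*Proof of Theorem 3.2.1.* We first show that (1) implies both (2) and (3). By Theorem 3.1.1, there is a tripod $V$ of error zero. Give $V$ the common pulled back weight function. Every tuple in $X$ or $Y$ lifts to $V$, so $\mathrm M_n(X)=\mathrm M_n(V)=\mathrm M_n(Y)$.

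Since $\varphi_X$ is a weight preserving surjection, $v\sim v'$ holds if and only if $\varphi_X(v)\sim\varphi_X(v')$. So $\varphi_X$ induces a weight preserving bijection $\operatorname{sk}(V)\to\operatorname{sk}(X)$. The same holds for $Y$, which proves (3).

Next assume (3), and let $\theta:\operatorname{sk}(X)\to\operatorname{sk}(Y)$ be a weight preserving bijection. Then $\{(x,y):\theta([x])=[y]\}$ is a correspondence of distortion zero, which proves (1).

Finally assume (2). For a finite set $F\subseteq X$, the maps $X\to Y$ that preserve weights on $F$ form a closed subset $C_F$ of the compact space $Y^X$. It is nonempty by equality of the motif sets, and $C_F\cap C_{F'}\supseteq C_{F\cup F'}$. Hence the sets $C_F$ have a common point, which is a weight preserving map $f:X\to Y$. By symmetry, there is also a weight preserving map $g:Y\to X$.

Let $\varepsilon>0$. Lemma 3.4.1, applied to $h=f\circ g$, shows that every point of $Y$ is within $\delta$-distance $\varepsilon$ of a point of $f(X)$. Hence

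$$
R:=\{(x,y):\delta(f(x),y)\le\varepsilon\}
$$

is a correspondence. Since $f$ preserves weights, inequality (2) gives $\operatorname{dis}(R)\le2\varepsilon$. Thus $d_{\mathcal N}(X,Y)=0$, and statement (1) follows from Theorem 3.1.1. ∎

## 4 Discussion

The proof of Theorem 3.1.1 uses only that the node spaces are compact and that each constraint in (1) is a closed condition. It therefore applies unchanged to continuous weights with values in any metric space, once the absolute difference is replaced by that metric.

The maps $f$ and $g$ that it produces need not be continuous. Nevertheless, the closure of $R(f,g)$ is a compact optimal correspondence. The tripod joining two weakly isomorphic compact networks can therefore always be taken to be a compact network with continuous legs.
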